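\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,hyperref,cite}
\newcommand{\mAp}{m_{A'}}
\newcommand{\agg}{a_{gg}}

\title{Phase Matched Searches for Dark Photons\\ in Two Stage Atomic Transitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two stage transitions in coherently excited parahydrogen have been proposed as an amplifier for dark photons shining through a wall. We derive a quantum limit on such detectors that holds for any gain, saturation and readout. It excludes the sensitivity originally projected, and it is attained by a phase matched gas with no gain. We therefore replace the amplifier with a thermal lattice: ground state helium in a tube whose temperature varies periodically. The lattice makes dark photon conversion coherent along an entire optical cavity, adds less than $10^{-7}$ to the round trip loss, and is tuned in mass by its pressure. We calculate its response in closed form. For the design optics of ALPS~II and a one year scan, the projected sensitivity to kinetic mixing is $(6-8)\times10^{-11}$ at every mass from $0.85$ to $1.47$~meV. This is 11 to 15 times smaller than the same cavities can reach without the lattice in the same time. No transparent passive filling can improve on it by more than a factor of $3.7$ across this window.
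\end{abstract}

\newpage
\tableofcontents

\section{Introduction}
\label{sec:intro}

A massive vector boson that mixes kinetically with the photon is one of the simplest additions to the Standard Model \cite{Okun,Holdom}. Near a mass of one meV, the mixing $\chi$ of this dark photon is constrained by emission from the Sun \cite{RR,APPR,XENON} and by lasers shining through walls \cite{ALPS1,TDR,ALPS2}. Superconducting cavities separated by a thin wall have been proposed for similar masses \cite{thinwall}.

This paper shows how to use a dilute atomic gas to raise the signal of an optical light-shining-through-wall experiment by more than four orders of magnitude, including the cost of scanning in mass. We first determine how much sensitivity any preparation of the atoms can provide. We then construct a preparation that operates continuously inside a high finesse cavity and does not amplify the vacuum.

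Bhoonah, Bramante and Song \cite{BBS}, building on paired superradiance \cite{YST}, proposed that dark photons could trigger two photon emission in pumped parahydrogen. Their benchmark reaches $\chi\simeq2\times10^{-10}$, and they project far smaller values at higher density. Bai et al.\ \cite{Bai} have since shown that vacuum fluctuations trigger the same emission, as expected of an amplifier \cite{Caves}. Bramante and Kulkarni \cite{BK} simulated this background and found detection thresholds for two readouts, photon counting and pulse timing. These studies leave open whether another readout or pumping sequence could recover the original projection. We will prove that it cannot, under the assumptions stated in Section~\ref{sec:limit}.

A simple picture explains what to do instead. A dark photon of frequency $\omega$ has less momentum than a photon, by $q\simeq\mAp^2/2\omega$. Conversion amplitudes from points $\pi/q$ apart therefore cancel. For a meV dark photon and a near infrared laser this distance is about a meter, so nearly all of a hundred meter cavity is unused. A uniform gas with refractive index above one increases the mismatch. If the density has period $d$, however, the gas can take up momentum $2\pi/d$. At the right pressure all $M$ periods then radiate in phase, and the conversion probability grows as $M^2$. This is the cooperative scaling sought in Ref.~\cite{BBS}, obtained from a two stage transition that returns each atom to its ground state. Using it on both sides of the wall gives $M^4$, and scanning the pressure costs one power of $M$.

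Compensating a momentum mismatch with a periodic medium is an old idea. It is known as quasi-phase matching in nonlinear optics \cite{ABDP}, where gas targets have been used \cite{Seres}, and as parametric resonance in neutrino oscillations \cite{KS}. It also underlies dielectric haloscopes \cite{BHL}. The closest earlier proposal is the phase shift plates of Jaeckel and Ringwald \cite{JR}, which Ahlers et al.\ \cite{Ahlers} suggested for dark photons. ALPS used a uniform gas to fill gaps in its mass coverage \cite{ALPS1}. Our contribution is a tunable medium with no optical surfaces, which is therefore compatible with resonant cavities, together with its exact response and a bound on any competing scan. Our quantum limit uses Mollow's displacement transformation \cite{Mollow}. Related loss limits are known in quantum metrology \cite{DCS} and for gravitational wave detectors \cite{MSE}.

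Section~\ref{sec:gas} describes the optical response of the gas and introduces the thermal lattice. Section~\ref{sec:dark} adds the dark photon and gives the quantum limit and the lattice conversion probability. Section~\ref{sec:sens} presents the experiment and its sensitivity, and Section~\ref{sec:conc} concludes. Derivations are completed in the appendices. All results are analytic. We use Heaviside--Lorentz units with $\hbar=c=k_B=1$.

\section{Refraction and loss in two stage atomic transitions}
\label{sec:gas}

\subsection{Response of the gas}

Consider atoms of number density $n$, with ground state $|g\rangle$ and far detuned intermediate states $|j\rangle$. The two stage transition $|g\rangle\to|j\rangle\to|g\rangle$ gives the polarizability
\begin{equation}
\agg=\sum_j|d_{jg}|^2\left(\frac{1}{\omega_{jg}-\omega}+\frac{1}{\omega_{jg}+\omega}\right),
\label{eq:agg}
\end{equation}
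where $d_{jg}$ and $\omega_{jg}$ are dipole matrix elements and level spacings. Forward scattering adds a wavenumber $p$ to the light. Scattering in other directions removes photons at the Rayleigh rate $\mu$ per unit length. In a dilute gas,
\begin{equation}
p=\frac{\omega n\agg}{2},\qquad \mu=\frac{n\,\omega^4\agg^2}{6\pi}.
\label{eq:pmu}
\end{equation}
We take $\agg=1.01\times10^{-23}~{\rm cm^3}$ for parahydrogen \cite{BK} and $\agg=2.58\times10^{-24}~{\rm cm^3}$ for helium.

If the atoms are pumped into a superposition of $|g\rangle$ and a metastable state $|e\rangle$, the transition $|e\rangle\to|j\rangle\to|g\rangle$ also creates counter-propagating photon pairs. Its strength is $\kappa=\omega n a_{eg}\rho_{eg}/2$, where $a_{eg}$ is the transition polarizability and $\rho_{eg}$ the coherence. Both $p$ and $\kappa$ then evolve according to the Bloch equations \cite{BBS,BK}. We will not need the form of those equations.

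\subsection{A thermal lattice}

Now let a ground state gas fill a long tube at uniform pressure $P$, with temperature on the axis
\begin{equation}
T(z)=T_0\left(1+b^2-2b\cos Kz\right),\qquad K=\frac{2\pi}{d},\qquad 0<b<1.
\label{eq:T}
\end{equation}
The ideal gas law $n=P/T$ gives
\begin{equation}
p(z)=\bar p\,\frac{1-b^2}{1+b^2-2b\cos Kz}
=\bar p\left(1+2\sum_{k\ge1}b^k\cos kKz\right),
\end{equation}
with mean $\bar p=\omega\agg P/[2T_0(1-b^2)]$. We define the dimensionless pressure $y=\bar p/K$ and the accumulated phase $\phi(z)=\int_0^zp\,dz'$. Integrating the series term by term,
\begin{equation}
e^{i\phi(z)}=e^{iyKz}\left(\frac{1-be^{-iKz}}{1-be^{iKz}}\right)^{y}.
\label{eq:phase}
\end{equation}
Light in the lattice thus has sidebands at wavenumbers $\omega+\bar p+kK$ for integer $k$. For $y<1$ the $k=-1$ sideband has less momentum than a free photon, even though the refractive index exceeds one everywhere. This sideband can be matched to a massive particle.

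\section{Dark photons in an atomic gas}
\label{sec:dark}

\subsection{Field equations with kinetic mixing}

The Lagrangian is
\begin{equation}
\mathcal L=-\frac14\left(F_{\mu\nu}F^{\mu\nu}-2\chi F_{\mu\nu}F'^{\mu\nu}+F'_{\mu\nu}F'^{\mu\nu}\right)+\frac{\mAp^2}{2}A'_\mu A'^\mu-eJ^\mu A_\mu .
\end{equation}
The field $S=A'-\chi A$ has no kinetic mixing and no coupling to charges, so it is $S$ that crosses the wall \cite{Okun,Ahlers}. The mass term becomes $\mAp^2(S+\chi A)^2/2$. To first order in $\chi$, the transverse fields obey
\begin{equation}
\Box A+\chi\mAp^2S=eJ,\qquad(\Box+\mAp^2)S+\chi\mAp^2A=0.
\end{equation}
Let $E_R$ and $E_L$ be the envelopes of right- and left-moving light, and $E_S$ that of the right-moving dark field. We normalize each so that its squared modulus is a particle flux. For slowly varying envelopes multiplying $e^{-i\omega(t-z)}$, we have $\Box\to-2i\omega(\partial_t+\partial_z)$, and hence
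\begin{align}
(\partial_t+\partial_z)E_R&=\left(ip-\frac{\mu}{2}\right)E_R+i\kappa E_L^\dagger-\sqrt{\mu}\,c-i\chi qE_S,\label{eq:ER}\\
(\partial_t+\partial_z)E_S&=-iqE_S-i\chi qE_R,\qquad q=\frac{\mAp^2}{2\omega}.\label{eq:ES}
\end{align}
The operator $c(z,t)$ is the vacuum noise that accompanies the loss $\mu$ \cite{GC}.

For a transparent unpumped gas of length $L$, set $\kappa=\mu=0$. An incident dark flux $\Phi'$ has $E_S=\sqrt{\Phi'}e^{-iqz}$, and Eq.~\eqref{eq:ER} with $E_R(0)=0$ gives $E_R(L)=-i\chi q\sqrt{\Phi'}e^{i\phi(L)}I^*$, where $I$ is defined below. Solving Eq.~\eqref{eq:ES} with $E_R\propto e^{i\phi}$ gives the same probability for the reverse process,
\begin{equation}
\mathcal P=\chi^2q^2|I|^2,\qquad I(q)=\int_0^Ldz\,e^{iqz+i\phi(z)}.
\label{eq:P}
\end{equation}
For uniform density this reduces to the familiar result
\begin{equation}
\mathcal P=4\chi^2\left(\frac{q}{q+p}\right)^2\sin^2\frac{(q+p)L}{2},
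\label{eq:uniform}
\end{equation}
which never exceeds $4\chi^2$ when $p\ge0$.

\subsection{A quantum limit for any preparation of the atoms}
\label{sec:limit}

We now allow the gas behind the wall to be prepared and read out in any way. This includes gain, saturation, squeezing, mirrors and feedback. We assume only that the incoming dark field is a coherent wave, and that light in the gas has a linear loss $\mu>0$ into modes that start in vacuum and are not observed.

The dark field and the noise enter Eq.~\eqref{eq:ER} only through the combination $c+i\chi qE_S/\sqrt\mu$. The detector therefore cannot distinguish a dark photon beam from weak ordinary light arriving through its loss channel. Appendix~\ref{app:limit} shows that all of its data can be obtained by processing a coherent state with mean photon number
\begin{equation}
N_*=N_{\rm in}+\chi^2\Phi' t\,\frac{q^2L}{\mu}.
\label{eq:Nstar}
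\end{equation}
Here $t$ is the total time for which the dark field can affect the data, and we have taken $\mu$ uniform. The term $N_{\rm in}$ counts signal photons arriving through an open entrance face. If these are regenerated in an empty gap behind the wall, then $N_{\rm in}\le4\chi^2\Phi't$.

It follows that any test with false alarm probability $p_f$ and efficiency $p_d$ obeys
\begin{equation}
\sqrt{p_fp_d}+\sqrt{(1-p_f)(1-p_d)}\ \ge\ e^{-N_*/2}.
\label{eq:test}
\end{equation}
Even the lenient criterion $p_f=0.1$, $p_d=0.9$ used in Ref.~\cite{BK} requires $N_*\ge2\ln(5/3)=1.02$.

Let us apply this to the benchmark of Ref.~\cite{BBS}, which has $\omega=0.26$~eV, $L=30$~cm and $n=10^{21}~{\rm cm^{-3}}$. Its 100~W laser and $2\times10^4$ cavity reflections give $\Phi'\le9.6\times10^{25}\chi^2~{\rm s^{-1}}$. Allowing 40~ns for each of its $10^3$ shots gives $t=4\times10^{-5}$~s. Equation~\eqref{eq:pmu} gives $\mu L=4.9\times10^{-9}$, while $qL\le2.92$ for $\mAp\le1$~meV. Thus $N_*\le6.7\times10^{30}\chi^4$, and detection by any protocol requires
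\begin{equation}
\chi\ \gtrsim\ 2.0\times10^{-8}\left(\frac{10^3}{N_{\rm shots}}\right)^{1/4}.
\label{eq:floor}
\end{equation}
Raising the density increases $\mu$ and raises this floor. A full year of shots at 1~kHz would lower it only to $2.7\times10^{-10}$.

The floor is higher for the equations actually integrated in Ref.~\cite{BBS}, which set $q=0$ inside the cell. Their fields $E_2$ and $E'$ drive the atoms through the combination $E_2+\chi E'$, which is our $E_R$. The dark photon is then simply an entrance signal with $N_*=\chi^2\Phi't$, so that $\chi\gtrsim4\times10^{-6}$.

The limit \eqref{eq:Nstar} is sharp. Take an unpumped gas with $p=-q$, which Eq.~\eqref{eq:agg} permits just above an atomic resonance. For $\mu L\ll1$ its conversion probability is $\chi^2q^2L^2$. Place it in a ring cavity with output transmission $\mathcal T\ll1$ and no other loss. The regenerated flux is enhanced by $4\mathcal T/(\mathcal T+\mu L)^2$ \cite{HZ,STvB,ALPS2}, which equals $1/\mu L$ at $\mathcal T=\mu L$. For $t$ long compared with the storage time, the output is a coherent state containing $\chi^2\Phi'tq^2L/\mu$ photons. This saturates the limit without any gain.

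\subsection{Cooperative conversion in the lattice}

Equation~\eqref{eq:Nstar} favors a long exposure and low loss, and the example that saturates it relies on phase matching. A gas near resonance scatters strongly, whereas the thermal lattice provides phase matching far from any resonance. Let $L=Md$ and define
\begin{equation}
x=\frac qK=\frac{\mAp^2}{2\omega K}.
\end{equation}
Since $\phi(z+d)=\phi(z)+2\pi y$, the integral in Eq.~\eqref{eq:P} factorizes as
\begin{equation}
|I|=d\,f(x,y)\left|\frac{\sin\pi M(x+y)}{\sin\pi(x+y)}\right|,\qquad
f=\frac1d\left|\int_0^ddz\,e^{iqz+i\phi}\right|.
\label{eq:factor}
\end{equation}
All periods add in phase when $x+y=1$. Every mass below $\sqrt{2\omega K}$ can therefore be brought into resonance by choosing the pressure. On resonance, Appendix~\ref{app:lattice} gives
\begin{equation}
F(y)\equiv f(1-y,y)=by\;{}_2F_1(1-y,y;2;b^2)\ \ge\ by,
\label{eq:F}
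\end{equation}
and so
\begin{equation}
\mathcal P_{\rm res}=\chi^2(qL)^2F^2\ \ge\ 4\chi^2\left[\pi b\,x(1-x)M\right]^2.
\label{eq:Pres}
\end{equation}
For $b=x=1/2$ and $M=120$, this is over 2000 times the largest probability possible in vacuum.

\section{Detecting phase matched dark photons}
\label{sec:sens}

\subsection{Experimental setup}

A production cavity and a regeneration cavity face each other across a wall, locked to the same frequency and sharing one Gaussian mode. Each contains an identical lattice. The gas fills the vessels up to the mirrors, so neither cavity contains a window. No pump laser or magnet is needed. We choose helium because the rotational and vibrational levels of hydrogen could support Raman oscillation in the production cavity.

\begin{table}[h!]
\centering
\begin{tabular}{||l||l||}
\hline
Cavities & Helium lattice\\
\hline\hline
Length $L=120$ m each & Period $d=1$ m, $M=120$\\ \hline
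Frequency $\omega=1.165$ eV & $T=80$ to $720$ K ($b=1/2$, $T_0=320$ K)\\ \hline
Circulating power $150$ kW & Pressure $P=27\,y$ mbar\\ \hline
Regeneration factor $\beta=4\times10^4$ & Mean density $8.2\times10^{17}\,y~{\rm cm^{-3}}$\\ \hline
Total time $t=3\times10^7$ s & Tube radius $r_t=2.75$ cm\\ \hline
\end{tabular}
\caption{Benchmark parameters. The power and $\beta$ are ALPS~II design values \cite{TDR}. Its first campaign ran a $122.6$~m regeneration cavity with $\beta\approx7000$ \cite{ALPS2}.}
\label{tab:bench}
\end{table}

Table~\ref{tab:bench} lists our benchmark, for which $\sqrt{2\omega K}=1.70$~meV. At the pressures we scan, the gas is ideal to about $10^{-4}$ and its mean free path is of order $0.1$~mm or less. Its round trip Rayleigh loss is $8.5\times10^{-8}\,y$. This is less than $0.4\%$ of the loss $1/\beta$ of an impedance matched regeneration cavity, so we take the cavity enhancements to be unchanged.

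\subsection{Signal rate and mass scan}

Let $\Phi=8.0\times10^{23}~{\rm s^{-1}}$ be the circulating photon flux and $\eta$ the combined mode matching and detection efficiency. The expected number of signal photons is
\begin{equation}
N_s=\eta\,\Phi\beta\int dt\;\mathcal P^2 .
\label{eq:Ns}
\end{equation}
For empty cavities, $N_s\le16\,\eta\Phi\beta t\chi^4$ at every mass.

Since the mass is unknown, we sweep $y$ uniformly over an interval $\Delta y$ in both lattices. The resonance has width of order $1/M$. For a mass whose resonance lies at least $1/M$ inside the interval, Appendix~\ref{app:lattice} gives, at large $M$,
\begin{equation}
N_s=\eta\,\Phi\beta t\,\chi^4\,(2\pi xF)^4\,\frac{2M^3}{3\Delta y}.
\label{eq:scan}
\end{equation}
At equal $N_s$, the mixing reached is smaller than the best empty cavity value by a factor
\begin{equation}
\mathcal G=\pi xF\left(\frac{2M^3}{3\Delta y}\right)^{1/4}
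\ \ge\ \pi b\,x(1-x)\left(\frac{2M^3}{3\Delta y}\right)^{1/4}.
\label{eq:G}
\end{equation}
This factor does not depend on the laser power, the finesse or the run time. We cover $1/4\le x\le3/4$, which requires $\Delta y=1/2+2/M$. For $M=120$ the sweep can be made in 124 steps of $0.11$~mbar, each lasting $2.4\times10^5$~s.

A different density profile cannot do much better. For any real profiles $p(z)$ in the two cavities, varied according to any schedule, Appendix~\ref{app:lattice} proves the sum rule
\begin{equation}
\int dq\,\frac{N_s(q)}{q^4}\ \le\ \eta\,\Phi\beta t\,\chi^4\,\frac{4\pi}{3}L^3.
\label{eq:sum}
\end{equation}
The scaling $\chi\propto L^{-3/4}$ of the lattice is therefore optimal for a fixed mass window. The same appendix shows that no transparent passive filling of these cavities can beat our benchmark by more than a factor of $3.7$ in $\chi$ throughout its window.

Solid phase shift plates \cite{JR,Ahlers} would supply part of this factor if they were lossless. At $x=1/2$, a set of 120 ideal plates has $F=2/\pi$, compared with $F=0.26$ for the lattice, and gives 37 times the rate. A loss $\ell$ per plate, however, adds $240\,\ell$ to each round trip. For impedance matched cavities with the design enhancements $5\times10^3$ and $4\times10^4$, this divides the rate at fixed input power by $(1+1.2\times10^6\ell)(1+9.6\times10^6\ell)$. The plates thus fall behind the lattice unless each loses less than about two parts per million. They must also be retuned at every step of the scan.

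\subsection{Lattice imperfections}

Suppose the phase advance of each period has an independent Gaussian error with standard deviation $\sigma$. On resonance, the factor $M^2$ in $|I|^2$ is replaced on average by
\begin{equation}
\sum_{j,k=1}^Me^{-\sigma^2|j-k|/2}\ \ge\ M^2\left(1-\frac{M\sigma^2}{6}\right).
\end{equation}
A $1\%$ scatter in column density gives $\sigma=0.047$ at $y=3/4$, and reduces $|I|^2$ by less than $5\%$. A linear drift of the density by a fraction $\epsilon$ from end to end gives a phase variance $(\bar pL\epsilon)^2/720$. For $\epsilon=1\%$ this also costs less than $5\%$. Each effect changes the reach in $\chi$ by about $2\%$.

The total phases $\bar pL$ of the two lattices must agree to a fraction of a radian. They can be measured by counting cavity fringes as the gas is admitted. We assume that the cavity locks follow the remaining slow drifts.

Heat conduction and convection also make the density vary across the beam. Appendix~\ref{app:trans} estimates that, without trimming the wall temperature, these effects weaken the reach by about $1\%$ at the center of the window and $10\%$ at its low mass edge.

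\subsection{Backgrounds}

The atoms are in their ground state, so $\kappa=0$. Equation~\eqref{eq:ER} then contains no creation operator and maps vacuum to vacuum. The amplified background of Refs.~\cite{Bai,BK} is absent. The thermal occupation of the signal mode is at most that of the hottest wall, $e^{-\omega/T}=7\times10^{-9}$.

Detector noise and stray light remain. Most of the signal for a given mass arrives within two adjacent pressure steps. A steady background of $10^{-5}~{\rm s^{-1}}$ contributes five counts in that time, compared with 300 over the full run of an empty cavity experiment. The other pressure steps measure this background, and a candidate can be tested by returning to its pressure. The first ALPS~II campaign saw stray light of a few times $10^{-22}$~W, or about $10^{-3}$ photons per second \cite{ALPS2}. Our absolute projections require this to be reduced by at least two orders of magnitude.

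\subsection{Results and sensitivity}

Following Ref.~\cite{BBS}, we define the sensitivity by $N_s=10$, and we set $\eta=1$. The reach scales as $\eta^{-1/4}$. With the parameters of Table~\ref{tab:bench}, empty cavities reach
\begin{equation}
\chi_0=\left(\frac{10}{16\,\Phi\beta t}\right)^{1/4}=9.0\times10^{-10}
\end{equation}
at their most favorable masses. With the lattice, Eq.~\eqref{eq:G} gives
\begin{equation}
\chi=\frac{5.9\times10^{-11}}{4x(1-x)},\qquad x=\left(\frac{\mAp}{1.70~{\rm meV}}\right)^2,\qquad\frac14\le x\le\frac34 .
\label{eq:result}
\end{equation}
Longer periods cover lower masses, as shown in Table~\ref{tab:res}. If the whole run is spent at the single mass $1.20$~meV, Eq.~\eqref{eq:Pres} gives an improvement of 47, or $\chi=1.9\times10^{-11}$.

\begin{table}[h!]
\centering
\begin{tabular}{||c c c c c||}
\hline
$M$ & $\mAp$ (meV) & $\mathcal G$ (edge, center) & $\chi$ (edge) & $\chi$ (center)\\
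\hline\hline
120 & 0.85--1.47 & 11.4,\ 15.2 & $7.9\times10^{-11}$ & $5.9\times10^{-11}$\\ \hline
40 & 0.49--0.85 & 4.9,\ 6.6 & $1.8\times10^{-10}$ & $1.4\times10^{-10}$\\ \hline
14 & 0.29--0.50 & 2.2,\ 2.9 & $4.2\times10^{-10}$ & $3.1\times10^{-10}$\\ \hline
\end{tabular}
\caption{Projected sensitivity for ideal lattices with $L=120$~m, using $F=by$. Each row is a complete scan lasting $3\times10^7$~s, with no gaps in mass.}
\label{tab:res}
\end{table}

From $0.49$ to $1.47$~meV, the reach is below the best point, $2.1\times10^{-10}$, of the benchmark projection of Ref.~\cite{BBS}. It also extends past the $0.6$~meV limit set by that proposal's coherence condition. That benchmark and the lower curves quoted there for denser targets all violate Eq.~\eqref{eq:floor}. With vacuum noise included, the best single shot threshold of Ref.~\cite{BK} is $3.5~{\rm nW/cm^2}$ over a mode area of $1.44\times10^{-2}~{\rm cm^2}$. This is $1.2\times10^9$ photons per second, which we translate to $\chi\simeq4\times10^{-5}$ for the laser of Ref.~\cite{BBS}. The lattice uses a much longer baseline and exposure than these pulsed cells. The comparison at equal resources is the factor $\mathcal G$.

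Among existing limits, ALPS~II has reached $\chi<2.0\times10^{-7}$ at peak sensitivity \cite{ALPS2}. A solar dark photon luminosity of $0.1L_\odot$ corresponds to $\chi\mAp\simeq4\times10^{-12}$~eV \cite{RR}. The XENON1T analysis of Ref.~\cite{APPR} restricts this luminosity to $0.013L_\odot$, or $\chi\mAp\lesssim1.4\times10^{-12}$~eV. Equation~\eqref{eq:result} lies a factor of 12 or more below this throughout its window. That margin leaves room for tighter solar bounds from lower threshold data, such as those of Ref.~\cite{XENON}. The thin wall microwave proposal \cite{thinwall} rests on different technology, and we do not claim to exceed its projections.

\section{Conclusions}
\label{sec:conc}

We have derived a sharp quantum limit on dark photon detection in an atomic gas. It depends on the exposure and the optical loss, and not on the gain. It rules out the sensitivity projected for pulsed parahydrogen amplifiers, whatever the readout. The cooperative enhancement can instead be obtained by phase matching an elastic two stage transition. A thermal lattice of helium does this with negligible loss, and improves the projected reach of an ALPS~II scale experiment by a factor of 11 to 15 near one meV.

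These figures are projections. The conversion probability, the quantum limit and the sum rule follow from the field equations, while the transverse distortions are only estimated. The main practical task is to keep two long cavities locked while they contain gas with a strong temperature modulation. This can be studied without a dark photon, since a short prototype would measure the loss, the phase $\bar pL$ and the wavefront distortion directly.

\appendix

\section{Derivation of the quantum limit}
\label{app:limit}

Let the receiver comprise the light in the gas, the atoms, the pump fields, any mirrors and auxiliary systems, the detectors and their records, and all reservoirs other than $c$. Measurements and feedback can then be represented by a Hamiltonian $H_0(t)$, which we leave arbitrary. The initial state $\rho_0$ is also arbitrary. Any loss in excess of $\mu$ is included in $H_0$.

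The incoming dark field is a prescribed amplitude $E_S(z,t)$. We omit the $O(\chi^2)$ conversion of the receiver's own light into dark photons, which occurs whether or not a beam crosses the wall. In the interaction picture of the loss reservoir \cite{GC},
\begin{equation}
H(t)=H_0(t)+\int_0^Ldz\left\{E_R^\dagger(z)\left[\chi qE_S(z,t)-i\sqrt\mu\,c(z,t)\right]+{\rm h.c.}\right\},
\end{equation}
where $[c(z,t),c^\dagger(z',t')]=\delta(z-z')\delta(t-t')$. This produces the loss, noise and source terms of Eq.~\eqref{eq:ER}. Define
\begin{equation}
\xi(z,t)=\frac{i\chi qE_S(z,t)}{\sqrt\mu},\qquad
\mathcal D=\exp\int dz\,dt\left(\xi c^\dagger-\xi^*c\right).
\end{equation}
The square bracket in $H$ equals $-i\sqrt\mu\,(c+\xi)$, and $\mathcal D^\dagger c\,\mathcal D=c+\xi$. The evolution operators with and without the dark field are therefore related exactly by
\begin{equation}
U_\chi=\mathcal D^\dagger U_0\,\mathcal D .
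\end{equation}
The operator $\mathcal D$ turns the reservoir vacuum into the coherent state $|\xi\rangle$. The final $\mathcal D^\dagger$ acts only on the unobserved reservoir and drops out of the partial trace. The final state of the receiver is
\begin{equation}
\rho_\chi={\rm Tr}_c\left[U_0\left(\rho_0\otimes|\xi\rangle\langle\xi|\right)U_0^\dagger\right]\equiv\Lambda\left(|\xi\rangle\langle\xi|\right).
\end{equation}
The quantum channel $\Lambda$ does not depend on the dark field. We have made no linearization of the atomic dynamics.

A signal at an open entrance is a further coherent state, in an independent input mode, and can be included in $|\xi\rangle$. The total mean photon number is then $N_*=N_{\rm in}+\int dz\,dt\,|\xi|^2$, which is Eq.~\eqref{eq:Nstar}. The overlap of the two possible inputs is $|\langle0|\xi\rangle|=e^{-N_*/2}$.

Fidelity cannot decrease under a quantum channel or a measurement \cite{NC}. Applying $\Lambda$ and then a yes-or-no test produces the distributions $(p_f,1-p_f)$ and $(p_d,1-p_d)$. Their fidelity is the left side of Eq.~\eqref{eq:test}, which proves that inequality.

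\section{Lattice response and the scan sum rule}
\label{app:lattice}

Set $\zeta=e^{iKz}$. When $x+y=1$, Eq.~\eqref{eq:phase} and the binomial series give
\begin{equation}
e^{iqz+i\phi}=\zeta\sum_{j,k\ge0}\frac{(-y)_j\,(y)_k}{j!\,k!}\,b^{j+k}\zeta^{k-j},
\end{equation}
where $(y)_k=y(y+1)\cdots(y+k-1)$. The series converges absolutely for $b<1$. Averaging over a period selects $j=k+1$. Since $(-y)_{k+1}=-y(1-y)_k$, the modulus of the average is
\begin{equation}
F=by\sum_{k\ge0}\frac{(1-y)_k(y)_k}{(k+1)!\,k!}\,b^{2k}.
\end{equation}
For $0\le y\le1$ every term is nonnegative and the first equals one. This proves Eq.~\eqref{eq:F}.

For the scan, put $\delta=x+y-1$ and $W(\delta)=\sin^4(\pi M\delta)/\sin^4(\pi\delta)$. Since $\sqrt W=\sum_{|k|<M}(M-|k|)e^{2\pi ik\delta}$, Parseval's identity gives
\begin{equation}
\int_{-1/2}^{1/2}W\,d\delta=\sum_{|k|<M}(M-|k|)^2=\frac{2M^3+M}{3}.
\label{eq:W}
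\end{equation}
The central peak $|\delta|\le1/M$ carries more than $99\%$ of this integral for the lattices considered. The peak is even in $\delta$ and $f$ is smooth there, so replacing $f$ by $F$ makes a relative error of order $M^{-2}$. Inserting Eq.~\eqref{eq:factor} into Eq.~\eqref{eq:Ns}, with $qd=2\pi x$ and a time $t\,dy/\Delta y$ spent in each interval $dy$, gives Eq.~\eqref{eq:scan}. The function $W$ is a trigonometric polynomial of degree $2M-2$. Its average over $2M$ equally spaced points therefore equals Eq.~\eqref{eq:W} for any offset. Pressure steps of $1/2M$ in $y$ thus leave no gaps in mass.

To prove the sum rule, let $\phi$ be any real function. Then $|I(q)|^2$ is the Fourier transform of
\begin{equation}
R(u)=\int dz\,e^{i\phi(z+u)-i\phi(z)},
\end{equation}
where $z$ and $z+u$ both lie in $[0,L]$. Clearly $|R(u)|\le L-|u|$. Plancherel's theorem gives
\begin{equation}
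\int dq\,|I|^4=2\pi\int_{-L}^Ldu\,|R|^2\ \le\ \frac{4\pi}{3}L^3.
\end{equation}
By the Cauchy--Schwarz inequality, the same bound holds for $\int dq\,|I_1|^2|I_2|^2$ when the two cavities have different profiles. Integrating over the schedule proves Eq.~\eqref{eq:sum}.

By Eq.~\eqref{eq:scan}, the window $1/4\le x\le3/4$ of our benchmark uses a fraction
\begin{equation}
\frac{1}{\Delta y}\int_{1/4}^{3/4}F^4\,dy\ \ge\ \frac{b^4}{\Delta y}\int_{1/4}^{3/4}y^4\,dy=5.7\times10^{-3}
\end{equation}
of the right side of Eq.~\eqref{eq:sum}. A filling that improved the reach by a factor $r$ throughout the window would use $r^4$ times as much. Hence $r\le(5.7\times10^{-3})^{-1/4}<3.7$.

\section{Transverse density variations}
\label{app:trans}

The results of this appendix are leading order estimates for the $M=120$ lattice. We take a Gaussian mode with its waist at the wall and Rayleigh length $L$. Its mean squared radius is $w^2=8L/3\omega=(7.4~{\rm mm})^2$. Photons and dark photons diffract alike for $\mAp\ll\omega$, so free diffraction does not change Eq.~\eqref{eq:P}.

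First consider conduction. The thermal conductivity of helium scales as $T^s$ with $s\simeq0.7$, so $U=T^{1+s}$ obeys Laplace's equation. Near the axis, $U(r,z)=U(z)-r^2U''(z)/4$. Using $p\propto U^{-1/(1+s)}$ and integrating by parts over whole periods, the excess phase at radius $r$ is
\begin{equation}
\delta\phi_1=\frac{2+s}{4}\,r^2\int_0^L\frac{p'^2}{p}\,dz=\frac{(2+s)\,b^2}{2(1-b^2)^2}\,K^2r^2\,\bar pL .
\end{equation}
At $r=w$ this is $0.48\,(2y)$ radians. At $y=1/2$ it amounts to a diverging lens with focal length of magnitude 330~m, which must be included when choosing the mirror curvatures.

Next consider convection in a horizontal tube, treated as a slow parallel flow \cite{BT}. Let $h$ be the height above the axis, $g$ the gravitational acceleration, $\nu$ the kinematic viscosity and $D$ the thermal diffusivity. The axial velocity $v$ and the temperature perturbation $T_1$ obey
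\begin{equation}
\nu\nabla_\perp^2v=gh\,\frac{T'}{T},\qquad D\nabla_\perp^2T_1=vT',
\end{equation}
and both vanish at the tube wall. The solution has a vertical gradient on the axis of
\begin{equation}
\frac{\partial_hT_1}{T}=\frac{g\,r_t^4}{96\,\nu D}\left(\frac{T'}{T}\right)^2 .
\end{equation}
The largest value of $T'/T$ is $8.4~{\rm m^{-1}}$, at $T=144$~K. There $\nu D\simeq10^{-5}~{\rm m^4/s^2}$ for $y=1/2$. Weighted by density over a period, the gradient is about $0.3\,(2y)^2~{\rm m^{-1}}$. The resulting phase at $h=w$ has magnitude $\delta\phi_2\simeq0.9\,(2y)^3$ radians. A temperature difference of a few percent between the top and bottom of the tube would cancel it.

Both distortions accumulate roughly linearly along the tube. The standard deviation of each across the beam is half its value at $w$. If the modes are matched at the middle of each cavity, $|I|^2$ is reduced by a fraction of about $(\delta\phi_1^2+\delta\phi_2^2)/48$. This is $2\%$ at $y=1/2$ and $20\%$ at $y=3/4$. The reach scales as $1/|I|$, which gives the figures quoted in Section~\ref{sec:sens}. Both effects fall rapidly for the longer periods in Table~\ref{tab:res}.

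\end{document}
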